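\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EB}{\mathcal{E}^{\rm BHF}}
\newcommand{\EG}{\mathcal{E}^{\rm GP}}

\begin{document}

\title{Optimal Gross--Pitaevskii asymptotics for Bogolubov--Hartree--Fock
theory at arbitrary particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}
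\maketitle

\begin{abstract}
We study the Bogolubov--Hartree--Fock energy of fermions whose interaction has
a two-body bound state and a finite second moment. We prove that, after
subtraction of the binding energy, it differs from the Gross--Pitaevskii energy
by at most $CN\|w\|_\infty^2$, for every particle number $N$ and every bounded
external potential $w$. This holds under a stability condition which we show to
be both necessary and sufficient. In the scaling of Br\"aunlich, Hainzl and
Seiringer the error $O(h^{3/2})$ is thereby reduced to the optimal $O(h^3)$,
and we compute the coefficient of $h^3$. If only the first moment of the
interaction is finite, the error is $O(h^2)$, and this exponent is optimal too.
\end{abstract}

\section{Introduction}

If two fermions can form a bound state, a dilute gas of them at zero temperature
is expected to behave like a condensate of bosonic molecules. The use of BCS
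theory in this regime goes back to \cite{Leggett,NSR}, and a formal passage to
the Gross--Pitaevskii (GP) equation can be found in \cite{PS}. Hainzl and
Seiringer \cite{HS} derived the GP functional rigorously from the BCS functional
for periodic systems, and Hainzl and Schlein \cite{HSch} treated the dynamics.
Dirichlet boundary conditions were later studied by Frank, Lemm and Simon
\cite{FLS}, and confining potentials by Calignano and Correggi \cite{CC}.

The BCS functional omits the direct and exchange energies. Keeping them leads to
the Bogolubov--Hartree--Fock (BHF) functional \cite{BLS}, whose low density
limit was determined by Br\"aunlich, Hainzl and Seiringer \cite{BHS}. For
$N=1/h$ particles in an external potential $h^2W(hx)$, with $W$ bounded, they
proved that
\begin{equation}\label{eq:old}
E^{\rm BHF}(h)=-\frac{E_b}{2h}+e_1h+O(h^{3/2}),
\end{equation}
where $E_b$ is the binding energy of a pair and $e_1$ is a GP energy. They
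assume that the interaction $V$ has a finite first moment, and that
$V-\frac12V_+$ dominates a function of positive type. To our knowledge,
\eqref{eq:old} is the best result available for this model.

We improve on \cite{BHS} in three respects. The first is the error term. Under
the hypotheses of \cite{BHS} it is $O(h^2)$, and if $V$ has a finite second
moment it is $O(h^3)$. Neither exponent can be raised. In the second case we
obtain, whenever the GP problem has a minimizer,
\[
E^{\rm BHF}(h)=-\frac{E_b}{2h}+e_1h+e_3h^3+o(h^3)
\]
with an explicit $e_3$. It contains an effective interaction between three
pairs, of the kind found formally in \cite{PS} for the BCS model with contact
interaction.

The second is the range of parameters. We need no relation between the particle
number and the size of the trap, and the external potential need not vary
slowly. Our bound therefore also covers the Thomas--Fermi regime, and
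arbitrarily large systems at a fixed small density.

The third is the hypothesis on $V$. We replace the condition of \cite{BHS} by a
strictly weaker one. For interactions with a finite second moment, we prove that
it is equivalent to the validity of the uniform error bound.

From \cite{HSch,BHS} we take the decomposition of the pair wavefunction along
the two-body ground state, and the a priori bounds that come with it. The main
new step is to remove the dilute part of the condensate from an arbitrary state
by a Bogolubov transformation, with errors proportional to the energy, and to
apply the stability condition to what remains. As in \cite{BHS}, the external
potential is bounded throughout.

\section{Main Results}

We use microscopic units. A \emph{state} is an operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix},
\qquad 0\le\Gamma\le1,\qquad \tr(1-\Delta)\gamma<\infty,
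\]
on $L^2(\R^3)\oplus L^2(\R^3)$, where the bar conjugates the integral kernel. The
kernel of $\alpha$ is then symmetric, so that $\overline\alpha=\alpha^*$, and
$\gamma^2+\alpha\alpha^*\le\gamma$. The density of a trace class operator $A$
is denoted by $\rho_A$, and $\rho=\rho_\gamma$. For real $w\in L^\infty(\R^3)$
let
\[
\EB_w(\Gamma)=\tr(-\Delta+w)\gamma+\iint V(x-y)\Big(\tfrac12|\alpha(x,y)|^2
-\tfrac12|\gamma(x,y)|^2+\rho(x)\rho(y)\Big)\dd x\dd y,
\]
and let $E^{\rm BHF}(N,w)$ be its infimum over all states with $\tr\gamma=N$.

\begin{assumption}\label{as:V}
The function $V\in L^\infty(\R^3)$ is real and even, and $|x|^sV\in L^1(\R^3)$
for some $s\in[1,2]$. The bottom of the spectrum of $-2\Delta+V$ is an
eigenvalue $-E_b<0$.
\end{assumption}

The case $s=1$ is the first assumption of \cite{BHS}. Let $\alpha_0$ be the
positive normalized ground state. It is even, its eigenvalue is simple and
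isolated, and $\alpha_0$ and $\nabla\alpha_0$ decay exponentially in the $L^2$
sense. We write $a_n=\alpha_0*\dots*\alpha_0$ for the convolution of $n$
factors, and put
\[
H=-\Delta+\tfrac12E_b,\qquad k=H+\tfrac12V\ge0 ,
\]
so that $k\alpha_0=0$. The coupling constant of \cite{BHS} is
\[
g=g_{\rm bcs}-\int Va_2^2+2\int V,\qquad
g_{\rm bcs}=-\int Va_1a_3=(2\pi)^3\int|\widehat{\alpha}_0(p)|^4(2p^2+E_b)\dd p .
\]
We define
\[
\EG_w(\psi)=\int\Big(\tfrac14|\nabla\psi|^2+w|\psi|^2+\tfrac g2|\psi|^4\Big),\qquad
E^{\rm GP}(N,w)=\inf\big\{\EG_w(\psi):\psi\in H^1,\ \|\psi\|_2^2=N\big\}.
\]
This is one half of the functional used in \cite{BHS}. Our stability condition
concerns the energy in excess of that of separated pairs,
\[
\cF(\Gamma)=\EB_0(\Gamma)+\tfrac12E_b\tr\gamma .
\]

\begin{assumption}\label{as:S}
There is a $\kappa>0$ such that $\cF(\Gamma)\ge\kappa\tr\gamma^2$ for all states
$\Gamma$.
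\end{assumption}

Section~\ref{sec:stab} gives an explicit criterion for this, and shows that it is
strictly weaker than the second assumption of \cite{BHS}.

\begin{theorem}\label{thm:1}
Let Assumption~\ref{as:V} hold.
\begin{enumerate}
\item[(a)] If Assumption~\ref{as:S} holds, then $g>0$, and there is a constant
$C$ such that
\begin{equation}\label{eq:main}
\Big|E^{\rm BHF}(N,w)+\tfrac12E_bN-E^{\rm GP}(N,w)\Big|\le CN\|w\|_\infty^{1+s/2}
\end{equation}
for all $N>0$ and all real $w\in L^\infty(\R^3)$.
\item[(b)] Conversely, if $s=2$ and \eqref{eq:main} holds for all $N$ and $w$,
then Assumption~\ref{as:S} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
For $N=\varrho L^3$ and $w=\varrho W(\cdot/L)$, the GP energy per particle is
$O(\varrho)$, and for $s=2$ the error per particle is $O(\varrho^2)$, uniformly
in $L$. In particular the model has no Lee--Huang--Yang correction of order
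$\varrho^{3/2}$. The setting of \cite{BHS} is $\varrho=h^2$, $L=1/h$.
\end{remark}

We now specialize to that setting. Fix a real $W\in L^\infty(\R^3)$ and let
\[
w_h=h^2W(h\,\cdot),\qquad E^{\rm BHF}(h)=E^{\rm BHF}(1/h,w_h),\qquad
e_1=E^{\rm GP}(1,W).
\]
By scaling, $E^{\rm GP}(1/h,w_h)=e_1h$. Let $k^{-1}$ be the inverse of $k$ on
$\{\alpha_0\}^\perp$, extended by $k^{-1}\alpha_0=0$. For $s=2$ we introduce
\begin{align*}
\sigma&=-\tfrac14Va_3-\tfrac34(Va_1)*a_2-(Va_2)*a_1,\\
g_3&=\tfrac18\int V(a_3^2-a_1a_5)-\langle\sigma,k^{-1}\sigma\rangle,\qquad\qquad
\mathsf A_1=\tfrac18\int x\otimes x\;a_1^2\dd x,\\
\mathsf A_2&=\int x\otimes x\,\Big[\tfrac12a_2\,\big((Va_1)*a_1\big)
+\tfrac18Va_2^2+\tfrac12a_1\,\big((Va_2)*a_1\big)-2V-a_1^2{\textstyle\int}V\Big]\dd x .
\end{align*}

\begin{theorem}\label{thm:2}
Let Assumptions~\ref{as:V} and~\ref{as:S} hold, and let $h\to0$.
\begin{enumerate}
\item[(a)] We have $E^{\rm BHF}(h)=-E_b/(2h)+e_1h+O(h^{1+s})$. Suppose that
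$\tr\gamma=1/h$ and $\EB_{w_h}(\Gamma)\le-E_b/(2h)+h(e_1+\epsilon)$ with
$0\le\epsilon\le1$. Then there is a $\psi\in H^1$ with $\|\psi\|_2=1+O(h^2)$
such that
\begin{gather*}
\iint\big|\alpha(x,y)-h\,\psi\big(h\tfrac{x+y}2\big)\alpha_0(x-y)\big|^2\dd x\dd y
\le Ch(\epsilon+h^s),\\
\EG_W(\psi)\le e_1+\epsilon+C(h\sqrt\epsilon+h^s).
\end{gather*}
\item[(b)] If $s=2$ and the infimum $e_1$ is attained at $\psi_0\ge0$, then
\[
E^{\rm BHF}(h)=-\frac{E_b}{2h}+e_1h+e_3h^3+o(h^3),
\]
where
\begin{equation}\label{eq:e3}
e_3=\int\Big(W\dive\big(\mathsf A_1\nabla(\psi_0^2)\big)
+\psi_0^2\,\nabla\psi_0\cdot\mathsf A_2\nabla\psi_0+g_3\psi_0^6\Big).
\end{equation}
\item[(c)] The exponent $1+s$ is optimal. If $s=2$, then for every $V$
satisfying the assumptions there is a smooth bounded $W$ with $e_3\neq0$. If
$s<p<2$, there are $V$ satisfying the assumptions and $W\in L^\infty$ for which
the error in (a) is not $o(h^{1+p})$.
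\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:1}(b) uses the uniformity in $N$ and $w$. We do not claim that
Assumption~\ref{as:S} is necessary for the expansion with one fixed $W$.
\end{remark}

\emph{Notation.} The constants in $\lesssim$ and $O(\cdot)$ depend only on $V$
and $s$, and in Section~\ref{sec:scaling} and the appendix also on $W$. We
identify operators with their kernels. The norm $\|\cdot\|_p$ is the $L^p$ norm
for functions on $\R^3$ and the Schatten norm for operators. Kernels are also
written in the variables $X=(x+y)/2$ and $r=x-y$. Finally, $V\circ A$ is the
operator with kernel $V(x-y)A(x,y)$.

\section{Stability}\label{sec:stab}

For real integrable $\rho_j$ and self-adjoint trace class $A_j$, let
\[
B(\rho_1,\rho_2)=\int(V*\rho_1)\rho_2,\qquad
Q(A_1,A_2)=B(\rho_{A_1},\rho_{A_2})-\tfrac12\langle A_1,V\circ A_2\rangle .
\]
We write $B(\rho)$ and $Q(A)$ for the quadratic forms. Put
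$\delta=\gamma-\alpha\alpha^*\ge\gamma^2$ and $K=-\frac14\Delta_X+k$, where $k$
acts on $r$. Then $\cF(\Gamma)=D(\Gamma)+Q(\gamma)$, where, by the symmetry of
$\alpha$,
\begin{equation}\label{eq:D}
D(\Gamma):=\tr H\gamma+\tfrac12\langle\alpha,V\circ\alpha\rangle
=\tr H\delta+\langle\alpha,K\alpha\rangle\ge\tfrac12E_b\tr\gamma^2 .
\end{equation}

\begin{lemma}\label{lem:crit}
Suppose that $V-\frac12(V-\tau)_+\ge U$ for some $0\le\tau<E_b$ and some
$U\in L^1\cap L^\infty$ with $\widehat U\ge0$. Then Assumption~\ref{as:S} holds
with $\kappa=(E_b-\tau)/2$.
\end{lemma}

\begin{proof}
From $V\le\tau+(V-\tau)_+$ and $|\gamma(x,y)|^2\le\rho(x)\rho(y)$ we get
$Q(\gamma)\ge\int(U*\rho)\rho-\frac\tau2\tr\gamma^2$. Now use \eqref{eq:D}.
\end{proof}

For $\tau=0$ this is the assumption, and the argument, of \cite{BHS}. Allowing
$\tau>0$ gives more potentials. Take a real $0\ne u\in C_c^\infty$ with
$\int u=0$, let $U$ be a large multiple of $u*u(-\,\cdot)$, and put
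$V=U+(U-1)_+$. Then $E_b>1$ and $V-\frac12(V-1)_+=U$, so the lemma applies with
$\tau=1$. But $\int(V-\frac12V_+)<\int U=0$, so the assumption of \cite{BHS}
fails.

We shall use the quantities
\[
M(\rho)=\int\min(\rho,\rho^2),\qquad \cD(\Gamma)=D(\Gamma)+B(\rho).
\]

\begin{lemma}\label{lem:stab}
Suppose that $\cF\ge0$ on all states. Then $B(f)\ge0$ for all $0\le f\in L^1$,
and
\begin{equation}\label{eq:cD}
D(\Gamma)\le\cD(\Gamma)\le\cF(\Gamma)+C\min\{\tr\gamma^2,M(\rho)\}.
\end{equation}
In particular, Assumption~\ref{as:S} implies $\cD\lesssim\cF$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty$ with $0\le\varphi\le1$, and take $\alpha=0$ and
$\gamma=\varphi\,1(-\Delta\le n^2)\,\varphi$. The direct term is a positive
multiple of $n^6B(\varphi^2)$, and all other terms are $O(n^5)$. Hence
$B(\varphi^2)\ge0$, and the first claim follows by density.

For \eqref{eq:cD} we must bound $\iint|V(x-y)||\gamma(x,y)|^2$. It is at most
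$\|V\|_\infty\tr\gamma^2$. Moreover, the region where $\rho(x),\rho(y)\le1$
contributes at most $\|V\|_1\int_{\rho\le1}\rho^2$. The rest contributes at most
$2\|V\|_\infty\int_{\rho>1}\rho$, because $\gamma^2\le\gamma$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{thm:1}}

\subsection{Upper bound}

Let $\beta$ be a symmetric kernel in $H^1(\R^6)$ with $\|\beta\|_\infty\le1/2$.
Put
\[
c=\sqrt{1-\beta\beta^*},\qquad d=c-1=\beta\,\ell(\beta^*\beta)\beta^*,\qquad
\ell(x)=\frac{\sqrt{1-x}-1}{x}=-\frac12-\frac x8-\dots
\]
Since $c\beta=\beta\overline c$, the Bogolubov transformation
\[
\cU_\beta=\begin{pmatrix}c&\beta\\-\overline\beta&\overline c\end{pmatrix}
\]
is unitary, with inverse $\cU_{-\beta}$. It maps the vacuum $\gamma=\alpha=0$ to
the state $\Gamma_\beta$ with
\begin{equation}\label{eq:pure}
\gamma=\beta\beta^*,\qquad\alpha=c\beta .
\end{equation}
Our trial state is $\Gamma_\beta$ with $\beta=t(X)\alpha_0(r)$, where $t$ almost
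minimizes the GP functional. The GP energy appears when $t$ is treated as
constant on the scale of the interaction. The first order error of this
approximation vanishes by parity.

\subsection{Lower bound}

If in addition $H\beta$ is Hilbert--Schmidt, then
$\Gamma=\cU_\beta\Gamma'\cU_\beta^*$ is a state if and only if $\Gamma'$ is.
Indeed, multiplying out gives
\begin{align}
\gamma&=\beta\beta^*+c\gamma'c+c\alpha'\beta^*+\beta\alpha'^*c
-\beta\overline{\gamma'}\beta^*,\label{eq:gam}\\
\alpha&=c\beta+c\alpha'\overline c-c\gamma'\beta
-\beta\overline{\gamma'}\,\overline c-\beta\alpha'^*\beta .\label{eq:alp}
\end{align}
For large $N$, a state $\Gamma$ of low energy may contain dense regions, where no
expansion is possible. We therefore truncate its condensate wavefunction at a
height $\lambda\sim\|w\|_\infty^{1/2}$, and build $\beta$ from the truncated
function $t$. We show that $\cF(\Gamma)$ is at least $\cF(\Gamma')+\EG_0(t)$
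plus further positive terms, up to small errors. Assumption~\ref{as:S}, applied
to $\Gamma'$, absorbs the errors that come from the dense regions. The same
inequality, used for a whole range of $\lambda$, gives the converse.

\section{Properties of pair wavefunctions}

Let $Ju$ be the operator with kernel $u(X)\alpha_0(r)$. Then $J$ is an isometry
from $L^2(\R^3)$ into the Hilbert--Schmidt operators. Let $\chi=e^{\Delta}$, which
is convolution with a Gaussian probability density. For a kernel $A$ put
$n_A(x)=\|A(x,\cdot)\|_2$. We have
\begin{equation}\label{eq:rows}
|(A_1A_2^*)(x,y)|\le n_{A_1}(x)n_{A_2}(y),\qquad
n_{A_1A_2}\le n_{A_1}\|A_2\|_\infty,\qquad n_{Ju}^2=\nu*|u|^2,
\end{equation}
where $\nu(z)=8\alpha_0(2z)^2$ is an even probability density. The first bound
also holds on the diagonal.

\begin{lemma}\label{lem:norms}
Let $2\le p\le\infty$. The operator with kernel $u(X)a(r)$ has $p$-norm at most
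$\|u\|_p\max\{\|a\|_1,\|a\|_2\}$. In particular,
$\|Ju\|_p+\|V\circ Ju\|_p\lesssim\|u\|_p$. Moreover,
$\|\chi J^*A\|_p\lesssim\|A\|_p$ for Hilbert--Schmidt $A$.
\end{lemma}

\begin{proof}
Both claims are clear for $p=2$, so by interpolation it suffices to take
$p=\infty$. The first is then Schur's test. For the second, write
$(\chi J^*A)(x)=\langle J\chi_x,A\rangle$, where $\chi_x$ is the Gaussian
centered at $x$. The operators $J\chi_x$ are unitarily equivalent, so we only
need $J\chi_0$ to be trace class. Its Weyl symbol is a multiple of
$\chi_0(X)\widehat\alpha_0(p)$. All derivatives of
$\widehat\alpha_0=-(2p^2+E_b)^{-1}\widehat{V\alpha_0}$ are integrable, since
all derivatives of both factors are in $L^2$. An operator whose Weyl symbol is
integrable together with all its derivatives is trace class
\cite[Chapter~9]{DS}.
\end{proof}

\begin{corollary}[A priori bounds]\label{cor:apriori}
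For every state, the function $v=\chi J^*\alpha$ satisfies
$\|v\|_\infty\lesssim1$ and
\[
\tr\delta+\|\gamma\|_2^2+\|\alpha\|_4^4+\|\alpha-Jv\|_2^2+\|\nabla v\|_2^2
+\|v\|_4^4+M(\rho)\lesssim D(\Gamma).
\]
\end{corollary}

\begin{proof}
As in \cite{BHS}, write $\alpha=J\psi+\xi$ with $\psi=J^*\alpha$. Then
\begin{equation}\label{eq:gap}
\langle\alpha,K\alpha\rangle=\tfrac14\|\nabla\psi\|_2^2+\langle\xi,K\xi\rangle,
\qquad\langle\xi,K\xi\rangle\gtrsim\|\xi\|_2^2,
\end{equation}
by the spectral gap of $k$. Also $\|\psi-v\|_2\le\|\nabla\psi\|_2$ and
$\|v\|_4^4\lesssim\|\alpha\|_4^4\le\tr\gamma^2\le\tr\delta$. With \eqref{eq:D}
and $\|\alpha\|_\infty\le1$ this gives all bounds except the one on $M$. For that
one, note that $\rho\le f_1+f_2$ with $f_1=\rho_\delta+2n_{\alpha-Jv}^2$ and
$f_2=2\nu*|v|^2$. Hence $\min(\rho,\rho^2)\le2f_1+4f_2^2$.
\end{proof}

We call a quartic form \emph{almost local} if it can be written as
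\[
\Lambda(u_1,\dots,u_4)=\int F(z)\dd m(z),\qquad
F(z_1,\dots,z_4)=\int\prod_{j=1}^4u_j(x+z_j)\dd x,
\]
where $m$ is a real measure on $\R^{12}$, invariant under $z\mapsto-z$, with
$\int(1+|z|)^s\dd|m|<\infty$. Its \emph{local value} is
$\Lambda_0=m(\R^{12})F(0)$. With $b_j=Ju_j$, the three expressions
\begin{equation}\label{eq:three}
\langle V\circ b_1,b_2b_3^*b_4\rangle,\qquad
\langle b_1b_2^*,V\circ(b_3b_4^*)\rangle,\qquad
B(\rho_{b_1b_2^*},\rho_{b_3b_4^*})
\end{equation}
are almost local forms, with two of the arguments conjugated. This is seen by
writing out the kernels and using that $V$ and $\alpha_0$ are real and even. The
total masses are $-g_{\rm bcs}$, $\int Va_2^2$ and $\int V$. For the first two,
all moments of $|m|$ are finite. Replacing some $u_j$ by $\chi u_j$ gives another
almost local form with the same total mass.

For $t\in H^1$ we put
\[
G=G(t)=\|\nabla t\|_2^2+\|t\|_4^4 .
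\]

\begin{lemma}\label{lem:quartic}
Let $\Lambda$ be almost local, $|t|\le\lambda$, and
$\|\nabla u\|_2^2+\|u\|_4^4+\lambda^2\|u\|_2^2\le S$. The following bounds hold
with constants depending only on $m$.
\begin{enumerate}
\item[(a)] If all $u_j\in\{t,\overline t\}$, then
$|\Lambda-\Lambda_0|\lesssim\lambda^sG$.
\item[(b)] If some $u_j$ belong to $\{t,\overline t\}$ and the others to
$\{u,\overline u\}$, and both kinds occur, then
$|\Lambda-\Lambda_0|\lesssim\lambda\sqrt{S(G+S)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t$ and $u$ have been mollified. Translation invariance gives
$\sum_j\nabla_{z_j}F=0$.

(a) We have $|F|\le G$, and $|\nabla_{z_i}\nabla_{z_j}F|\lesssim\lambda^2G$ for
$i\ne j$. By the identity just noted, the latter also holds for $i=j$. Thus
\[
|F(z)+F(-z)-2F(0)|\lesssim G\min(1,\lambda^2|z|^2)\le G\lambda^s|z|^s ,
\]
and the claim follows because $m$ is even.

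(b) Say $|u_1|=|t|$. It suffices to bound $\nabla_{z_j}F$ for $j\ne1$. Estimate
$u_1$ by $\lambda$ and the differentiated factor in $L^2$. If that factor is of
type $u$, the product of the other two has $L^2$ norm at most $\sqrt{G+S}$. If it
is of type $t$, that product contains a factor of type $u$. Its $L^2$ norm is then
at most $\max\{\lambda\|u\|_2,\|u\|_4^2\}\le\sqrt S$.
\end{proof}

\section{Upper bound}\label{sec:upper}

In this section Assumption~\ref{as:S} is in force.

\subsection{Energy of the trial state}

Inserting the power series of $c$ into \eqref{eq:pure} and using H\"older's
inequality, we find
\begin{equation}\label{eq:Fpure}
\cF(\Gamma_\beta)=\langle\beta,K\beta\rangle+q_4(\beta)+q_6(\beta)
+O\Big(\|\beta\|_\infty^2\big(\|\beta\|_6+\|V\circ\beta\|_6\big)^6\Big),
\end{equation}
where
\begin{align*}
q_4(\beta)&=-\tfrac12\re\langle V\circ\beta,\beta\beta^*\beta\rangle+Q(\beta\beta^*),\\
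q_6(\beta)&=\tfrac18\langle\beta\beta^*\beta,V\circ(\beta\beta^*\beta)\rangle
-\tfrac18\re\langle V\circ\beta,(\beta\beta^*)^2\beta\rangle .
\end{align*}
Let $\beta=Jt$ with $|t|\le\lambda$ and $\lambda$ small. The local value of
$q_4(Jt)$ is $\frac g2\|t\|_4^4$, and
$|q_6(Jt)|\lesssim\|t\|_6^6\le\lambda^2G$. Lemma~\ref{lem:quartic}(a) gives
\begin{equation}\label{eq:trial}
\cF(\Gamma_{Jt})=\EG_0(t)+O(\lambda^sG),\qquad\rho=\nu*|t|^2,\qquad
\tr\gamma=\|t\|_2^2 .
\end{equation}
Moreover, $\tr\gamma^2=\|Jt\|_4^4\gtrsim\|\chi t\|_4^4$. Take
$t=\lambda e^{-x^2/R^2}$, and let first $R\to\infty$ and then $\lambda\to0$.
Assumption~\ref{as:S} yields $g\gtrsim\kappa>0$.

\subsection{Two reductions}

For $g\ge0$ the functional $\EG_w(\sqrt\rho)$ is convex in $\rho$, and
$\EG_w(|\psi|)\le\EG_w(\psi)$. Hence $E^{\rm GP}(N,w)$ is convex in $N$. Widely
spread trial functions show that $|E^{\rm GP}(N,w)|\le N\|w\|_\infty$ for all
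$N$. Every subgradient $\mu$ therefore satisfies $|\mu|\le\|w\|_\infty$.
Replacing $w$ by $w-\mu$ leaves the left side of \eqref{eq:main} unchanged and
at most doubles $\|w\|_\infty$. So we may assume that
\begin{equation}\label{eq:norm}
E^{\rm GP}(N,w)=\inf_{\psi\in H^1}\EG_w(\psi).
\end{equation}
The derivative of $\EG_w$ is Lipschitz on bounded subsets of $H^1$. One step of
gradient descent then shows that, on any such subset,
\begin{equation}\label{eq:descent}
\big\|-\tfrac14\Delta\psi+(w+g|\psi|^2)\psi\big\|_{H^{-1}}^2
\le C'\big(\EG_w(\psi)-E^{\rm GP}(N,w)\big),
\end{equation}
where $C'$ depends on the subset and on $w$.

Write $\omega=\|w\|_\infty$. By $\cF\ge0$, and by \eqref{eq:trial} with widely
spread $t$, we also have $|E^{\rm BHF}(N,w)+\frac12E_bN|\le\omega N$. It
therefore suffices to prove \eqref{eq:main} for small $\omega>0$.

\subsection{External potential}

Let $\psi_n\ge0$ be a minimizing sequence with $\|\psi_n\|_2^2=N$, and put
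$t_n=\min(\psi_n,\sqrt{2\omega/g})$. The function
$\rho\mapsto w\rho+\frac g2\rho^2$ has slope at least $\omega$ for
$\rho\ge2\omega/g$. Thus
\[
\EG_w(\psi_n)-\EG_w(t_n)\ge\omega\big(N-\|t_n\|_2^2\big)\ge0 .
\]
By \eqref{eq:norm} the left side tends to zero. After multiplication by factors
tending to one, $t_n$ is therefore a minimizing sequence with
\[
\|t_n\|_2^2=N,\qquad 0\le t_n\lesssim\sqrt\omega,\qquad G(t_n)\lesssim\omega N.
\]
By \eqref{eq:descent}, $\Delta t_n$ is the sum of a function of $L^2$ norm
$O(\omega\sqrt N)$ and a term tending to zero in $H^{-1}$. The map
$t\mapsto\nu*t-t$ has a Fourier multiplier bounded by $Cp^2/(1+p^2)$. Hence
$\limsup_n\|\nu*t_n-t_n\|_2\lesssim\omega\sqrt N$. From the identity
\[
\nu*t^2-t^2=2t(\nu*t-t)+\int\nu(z)\big(t(\cdot-z)-t\big)^2\dd z
\]
we get $\limsup_n\|\nu*t_n^2-t_n^2\|_1\lesssim\omega N$. Together with
\eqref{eq:trial} this proves
\[
E^{\rm BHF}(N,w)+\tfrac12E_bN\le E^{\rm GP}(N,w)+C\omega^{1+s/2}N .
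\]

\section{Lower bound}\label{sec:lower}

The two lemmas of this section assume only that $\cF\ge0$, so that they can be
used again in Section~\ref{sec:nec}. In both, $0<\lambda\le\lambda_0$, where
$\lambda_0\le1$ is small and depends only on $V$. Primed quantities refer to
$\Gamma'$.

\begin{lemma}\label{lem:shift}
Suppose that $\cF\ge0$. Let $t\in H^1$ with $|t|\le\lambda$, and put $\phi=\chi t$
and $\beta=J\phi$. Let $\Gamma'$ be a state and
$\Gamma=\cU_\beta\Gamma'\cU_\beta^*$. Define
\[
\psi'=J^*\alpha',\quad u=\chi\psi',\quad S=\cD(\Gamma')+\lambda^2\tr\gamma',\quad
T=G+S,\quad\cR=\lambda^sG+\lambda\sqrt{ST},
\]
and $\Phi(t,u)=\int(|t+u|^4-|u|^4)$. Then
\begin{subequations}
\begin{align}
D(\Gamma)&=D(\Gamma')+\tfrac14\|\nabla\phi\|_2^2
+\tfrac12\re\langle\nabla\phi,\nabla\psi'\rangle
+\tfrac12g_{\rm bcs}\Phi(t,u)+O(\cR),\label{eq:shiftD}\\
Q(\gamma)&=Q(\gamma')+\tfrac12(g-g_{\rm bcs})\Phi(t,u)+O(\cR).\label{eq:shiftQ}
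\end{align}
\end{subequations}
\end{lemma}

Note that $\lambda^2T+\lambda S\lesssim\cR$. For the proof put $b=Ju$ and
$\zeta=\alpha'-b$. By Lemma~\ref{lem:stab} and Corollary~\ref{cor:apriori} we
have $\|u\|_\infty\lesssim1$ and
\begin{equation}\label{eq:S}
\tr\delta'+\|\gamma'\|_2^2+\|\zeta\|_2^2+\|\alpha'\|_4^4+\lambda^2\|\alpha'\|_2^2
+\|\nabla u\|_2^2+\|u\|_4^4+M(\rho')+B(\rho')\lesssim S,
\end{equation}
where all terms are non-negative. Also $\|u\|_2\le\|\alpha'\|_2$. Since
$k\alpha_0=0$, the operator $H\beta+\frac12V\circ\beta$ has the kernel
$-\frac14\Delta\phi(X)\alpha_0(r)-\nabla\phi(X)\cdot\nabla\alpha_0(r)$.
Lemma~\ref{lem:norms} and the smoothing by $\chi$ give
\begin{equation}\label{eq:beta}
\|\beta\|_\infty+\|H\beta\|_\infty\lesssim\lambda,\qquad
\|\beta\|_4^4+\|\Delta\phi\|_2^2+\|H\beta+\tfrac12V\circ\beta\|_2^2\lesssim G .
\end{equation}

\subsection{Kinetic and pairing energy (Proof of \eqref{eq:shiftD})}

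By \eqref{eq:gam},
\begin{multline*}
\tr H\gamma=\tr H\gamma'+\langle\beta,H\beta\rangle+2\re\langle\alpha',H\beta\rangle\\
+2\re\tr Hd(\gamma'+\alpha'\beta^*)+\tr dHd\gamma'-\tr H\beta\overline{\gamma'}\beta^* .
\end{multline*}
In the second line we drop the middle term and replace $d$ by
$-\frac12\beta\beta^*$. The error is at most
$C\lambda^4\tr\gamma'+C\lambda^3\|\beta\|_4^2\|\alpha'\|_2\lesssim\lambda^2T$.
Replacing $\gamma'$ by $\alpha'\alpha'^*$ then costs $O(\lambda^2\tr\delta')$.
The second line has become $-\re\tr H\beta\,\Theta$, with
\[
\Theta=\beta^*\alpha'(\beta+\alpha')^*+\alpha'^*\alpha'\beta^*,\qquad
\|\Theta\|_2\lesssim\lambda\sqrt S .
\]
By \eqref{eq:beta}, we conclude that
\begin{equation}\label{eq:kin}
\tr H\gamma=\tr H\gamma'+\langle\beta,H\beta\rangle+2\re\langle\alpha',H\beta\rangle
+\tfrac12\re\tr(V\circ\beta)\Theta+O(\cR).
\end{equation}

Next, \eqref{eq:alp} reads $\alpha=\beta+\alpha'+f$, where $f=d\beta+f_1$ and
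\[
f_1=d\alpha'+\alpha'\overline d+d\alpha'\overline d-c\gamma'\beta
-\beta\overline{\gamma'}\,\overline c-\beta\alpha'^*\beta .
\]
From \eqref{eq:S} and \eqref{eq:beta} we get
\begin{equation}\label{eq:f}
\|f_1\|_2\lesssim\lambda\sqrt S,\qquad\|f\|_2\lesssim\lambda\sqrt T,\qquad
\|f\|_\infty\lesssim\lambda .
\end{equation}
The cubic part of $f$ is
\[
f_3=-\tfrac12(\beta\beta^*\beta+\beta\beta^*\alpha'+\alpha'\beta^*\beta)
-\alpha'\alpha'^*\beta-\beta\alpha'^*\alpha'-\beta\alpha'^*\beta .
\]
The difference $f-f_3$ consists of $-\delta'\beta-\beta\overline{\delta'}$ and of
terms of degree at least five, if $\gamma'$ is given degree two. Each of the
latter contains at least two factors $\beta$ or $\beta^*$ that we can estimate in
operator norm, leaving three factors in the $4$-norm, or $\gamma'$ in the
$2$-norm and one factor in the $4$-norm. Since $0\le\delta'\le1$, we obtain
\[
\|f-f_3\|_{4/3}\lesssim\lambda S^{3/4}+\lambda^2T^{3/4}.
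\]
Also $\|V\circ(\beta+b)\|_4\lesssim T^{1/4}$ and
$|\langle V\circ\zeta,f\rangle|+|\langle f,V\circ f\rangle|\lesssim\cR$. Hence
\begin{equation}\label{eq:pair}
\tfrac12\langle\alpha,V\circ\alpha\rangle
=\tfrac12\langle\beta+\alpha',V\circ(\beta+\alpha')\rangle
+\re\langle V\circ(\beta+b),f_3\rangle+O(\cR).
\end{equation}

Apart from the two quartic terms and the errors, the right sides of
\eqref{eq:kin} and \eqref{eq:pair} add up to
\[
D(\Gamma')+\langle\beta,K\beta\rangle+2\re\langle\alpha',K\beta\rangle
=D(\Gamma')+\tfrac14\|\nabla\phi\|_2^2+\tfrac12\re\langle\nabla\phi,\nabla\psi'\rangle .
\]
In the quartic terms we replace each $\alpha'$ by $b$. Every resulting error
contains a factor $\beta$ or $\beta^*$, which we estimate in operator norm, and a
factor $\zeta$ or $\zeta^*$, which we estimate in the $2$-norm. The other two
factors have $4$-norm $O(T^{1/4})$. The total error is thus
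$O(\lambda\sqrt{ST})$. What remains are forms of the first kind in
\eqref{eq:three}. By Lemma~\ref{lem:quartic}, their sum equals, up to $O(\cR)$,
\[
\tfrac12g_{\rm bcs}\re\int\Big[-|t|^2\big(\overline tu+2|u|^2\big)
+\overline{(t+u)}\big(|t|^2t+2|t|^2u+4|u|^2t+2t^2\overline u\big)\Big].
\]
Multiplying out shows that this is $\frac12g_{\rm bcs}\Phi(t,u)$, which proves
\eqref{eq:shiftD}.

\subsection{Direct and exchange term (Proof of \eqref{eq:shiftQ})}

We write \eqref{eq:gam} as $\gamma=\gamma'+P+Y$, where
\begin{gather*}
P=\beta\beta^*+b\beta^*+\beta b^*,\qquad Y=Z\beta^*+\beta Z^*,\\
Z=\zeta+d\alpha'+(1+\tfrac12d)\gamma'\beta\,\ell(\beta^*\beta)
-\tfrac12\beta\overline{\gamma'} .
\end{gather*}
We have $\|Z\|_2\lesssim\sqrt S$. By \eqref{eq:rows}, $n_\beta\le\lambda$ and
$n_b\lesssim1$, while $n_{\alpha'}^2$ and $n_{\gamma'}^2$ are at most $\rho'$.
Every term of $Z$ begins with $\zeta$, $\gamma'$ or $\beta$, so
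$n_Z\lesssim1+\sqrt{\rho'}$. It follows that
\[
\|P\|_2+\|\rho_P\|_2\lesssim\sqrt T,\qquad
\|Y\|_2+\|\rho_Y\|_2\lesssim\lambda\sqrt S,\qquad
|\rho_Y|\le C_1\lambda\max(1,\rho').
\]
Since $V\in L^1\cap L^\infty$, this gives
$Q(\gamma)=Q(\gamma'+P)+2B(\rho',\rho_Y)+O(\cR)$.

We do not control $\|\rho'\|_2$, so the middle term needs more care. Let
$\rho_Y^>$ and $\rho_Y^<$ be the restrictions of $\rho_Y$ to $\{\rho'>1\}$ and
$\{\rho'\le1\}$. The functions $C_1\lambda\rho'\pm\rho_Y^>$ are non-negative, so
Lemma~\ref{lem:stab} gives
\[
2C_1\lambda|B(\rho',\rho_Y^>)|\le C_1^2\lambda^2B(\rho')+\|V\|_1\|\rho_Y\|_2^2
\lesssim\lambda^2S .
\]
Splitting $\rho'$ in the same way, we also find
\[
|B(\rho',\rho_Y^<)|\le\|V\|_1\big(C_1\lambda M(\rho')+M(\rho')^{1/2}\|\rho_Y\|_2\big)
\lesssim\lambda S .
\]
Thus, up to $O(\cR)$, $Q(\gamma)$ equals
\begin{equation}\label{eq:Qsplit}
Q(\gamma'+P)=Q(\gamma')+\Big[Q\big((\beta+b)(\beta+b)^*\big)-Q(bb^*)\Big]
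+2Q(\gamma'-bb^*,P).
\end{equation}
By Lemma~\ref{lem:quartic}, the bracket is
$\frac12(g-g_{\rm bcs})\Phi(t,u)+O(\cR)$.

For the last term write
$\gamma'-bb^*=\delta'+\zeta\zeta^*+\zeta b^*+b\zeta^*$, and let
$n=(\rho_{\delta'}+n_\zeta^2)^{1/2}$, so that $\|n\|_2^2\lesssim S$. By
\eqref{eq:rows}, both the direct and the exchange integrand are bounded by
$|V(x-y)|$ times a sum of products $n_\beta\cdot n\cdot(n_\beta+n_b)\cdot(n+n_b)$,
with each factor evaluated at $x$ or at $y$. H\"older's inequality at fixed
$x-y$ bounds the integrals by
\[
C\lambda\|n\|_2\Big(\|n_\beta+n_b\|_\infty\|n\|_2+\|n_\beta+n_b\|_4\|n_b\|_4\Big)
\lesssim\lambda\sqrt{ST}.
\]
This completes the proof of Lemma~\ref{lem:shift}.\qed

\subsection{Removing the dilute part of the condensate}

Given a state $\Gamma$ and $0<\lambda\le\lambda_0$, we now choose
\begin{equation}\label{eq:choice}
v=\chi J^*\alpha,\qquad t=v\min(1,\lambda/|v|),\qquad\eta=v-t,\qquad
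\Gamma'=\cU_\beta^*\Gamma\cU_\beta,\quad\beta=J\chi t .
\end{equation}
Thus $|\eta|=(|v|-\lambda)_+$. We also put
\[
L=\|\nabla t\|_2^2-\|\nabla\chi t\|_2^2\in[0,G],\qquad
\Sigma=\cD(\Gamma')+L+\lambda^2\|\eta\|_2^2 .
\]

\begin{lemma}\label{lem:key}
Suppose that $\cF\ge0$. Then
\begin{multline}\label{eq:key}
\cF(\Gamma)\ge\cF(\Gamma')+\EG_0(t)+\tfrac14L
+g\int\big(2\lambda^3|\eta|+3\lambda^2|\eta|^2+2\lambda|\eta|^3\big)\\
-C\lambda^sG-C\lambda\sqrt{\Sigma(G+\Sigma)} .
\end{multline}
Moreover,
\begin{equation}\label{eq:key2}
\tr\gamma'\lesssim\|\eta\|_2^2+\cD(\Gamma')+L+\lambda^2G,\qquad
\|\alpha-Jv\|_2^2\lesssim\Sigma+\lambda^2G .
\end{equation}
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:shift} and its proof. From
$J^*\alpha=\phi+\psi'+J^*f$ we get
\[
u-\eta=(1-\chi^2)t-\chi J^*f .
\]
Since $1-e^{-2p^2}\le2p^2$, we have
$\|(1-\chi)t\|_2^2\le\|(1-\chi^2)t\|_2^2\le2L$. By \eqref{eq:f} and
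Lemma~\ref{lem:norms},
\begin{equation}\label{eq:ueta}
\|u-\eta\|_2^2\lesssim L+\lambda^2T,\qquad\|u-\eta\|_\infty\lesssim\lambda .
\end{equation}
Now $\tr\gamma'=\|\alpha'\|_2^2+\tr\delta'\lesssim\|u\|_2^2+\cD(\Gamma')$. Insert
\eqref{eq:ueta} and absorb the term $\lambda^4\tr\gamma'$ into the left side.
This gives the first bound in \eqref{eq:key2}, and hence
$S\lesssim\Sigma+\lambda^4G$. The second bound follows from
\[
\alpha-Jv=\zeta+f+J\big(u-\eta-(1-\chi)t\big).
\]
It also follows that $\cR+\lambda\sqrt{LT}$ is bounded by the error terms in
\eqref{eq:key}.

The gradient terms in \eqref{eq:shiftD} equal
\[
\tfrac12\re\langle\nabla t,\nabla v\rangle-\tfrac14\|\nabla\phi\|_2^2
-\tfrac12\re\langle\nabla\phi,\nabla J^*f\rangle .
\]
The map $v\mapsto t$ is the projection onto a disc in $\mathbb C$, so
$\re\overline{\nabla t}\cdot\nabla v\ge|\nabla t|^2$ almost everywhere. The first
two terms are therefore at least $\frac14\|\nabla t\|_2^2+\frac14L$. In the third,
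$f_1$ contributes at most $\|\Delta\phi\|_2\|f_1\|_2\lesssim\lambda\sqrt{GS}$. For
$d\beta$ we use that $\nabla_X$ acts on kernels as the commutator with $\nabla$,
and so obeys the product rule. The power series of $d$ then gives
$\|\nabla_X(d\beta)\|_2\lesssim\lambda^2\|\nabla\phi\|_2$, and the contribution is
$O(\lambda^2G)$.

Finally, the $u$-derivative of $|t+u|^4-|u|^4$ is bounded by $C|t|(|t|+|u|)^2$,
and $\|u-\eta\|_4^4\lesssim T$ by \eqref{eq:ueta}. Hence
\[
|\Phi(t,u)-\Phi(t,\eta)|\lesssim\lambda\|u-\eta\|_2\sqrt T
\lesssim\lambda\sqrt{LT}+\lambda^2T .
\]
Where $\eta\ne0$, it has the same phase as $t$, and $|t|=\lambda$. Therefore
\[
\Phi(t,\eta)=\int\big(|t|^4+4\lambda^3|\eta|+6\lambda^2|\eta|^2+4\lambda|\eta|^3\big).
\]
Adding \eqref{eq:shiftD} and \eqref{eq:shiftQ} now gives \eqref{eq:key}.
\end{proof}

\subsection{External potential (End of the proof of Theorem~\ref{thm:1}(a))}

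Let Assumption~\ref{as:S} and \eqref{eq:norm} hold, with $\omega$ small. It
suffices to consider states with $\tr\gamma=N$ and
$\cF(\Gamma)+\int w\rho\le\omega N$. For these $D(\Gamma)\lesssim\omega N$, by
Lemma~\ref{lem:stab}. We use \eqref{eq:choice} with $\lambda^2=\omega/g$.
Corollary~\ref{cor:apriori} gives $\tr\delta+G\lesssim\omega N$. By
\eqref{eq:rows} and \eqref{eq:key2},
\[
\big\|\rho-\nu*|v|^2\big\|_1\le\tr\delta+2\sqrt N\|\alpha-Jv\|_2
\lesssim\omega N+\sqrt{N\Sigma}.
\]
Since $|v|^2=|t|^2+2\lambda|\eta|+|\eta|^2$, we obtain
\[
\int w\rho\ge\int w\,(\nu*|t|^2)-g\int\big(2\lambda^3|\eta|+\lambda^2|\eta|^2\big)
-C\omega^2N-C\omega\sqrt{N\Sigma}.
\]
We add \eqref{eq:key} and use $\cF(\Gamma')\gtrsim\cD(\Gamma')$. The positive
terms $\cF(\Gamma')+\frac14L+2g\lambda^2\|\eta\|_2^2$ that remain are at least a
constant times $\Sigma$. For small $\omega$ they absorb all occurrences of
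$\Sigma$ in the errors, at a cost $C\lambda^2G+C\omega^2N$. Thus
\[
\cF(\Gamma)+\int w\rho\ge\EG_0(t)+\int w\,(\nu*|t|^2)-C\omega^{1+s/2}N .
\]
By convexity in the density and translation invariance,
$\EG_0(t)\ge\EG_0\big((\nu*|t|^2)^{1/2}\big)$. By \eqref{eq:norm}, the first two
terms on the right are therefore at least $E^{\rm GP}(N,w)$.\qed

\section{Necessity of the stability condition}\label{sec:nec}

We prove Theorem~\ref{thm:1}(b). Assume \eqref{eq:main} with $s=2$.

\emph{Step 1: $\cF\ge0$ and $g>0$.} The BHF energy is finite because $V$ is
bounded, while $E^{\rm GP}=-\infty$ for $g<0$. Hence $g\ge0$. The choice $w=0$
then gives $\cF\ge0$, so Lemmas~\ref{lem:stab} and~\ref{lem:key} apply.

Suppose that $g=0$. Let $w=-\omega1_{|x|<R}$, with $\omega$ small and then $R$ so
large that $E^{\rm GP}(N,w)\le-\omega N/2$ for all $N$. By \eqref{eq:main}, for
every $N$ there is a state with $\tr\gamma=N$ and
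$\cF(\Gamma)-\omega\int_{|x|<R}\rho\le-\omega N/4$. It satisfies
$\int_{|x|<R}\rho\ge N/4$ and $\cF(\Gamma)\le\omega N$. Since $B(\rho)\ge0$, the
latter implies $\tr(-\Delta)\gamma\lesssim N$. For large $N$ this contradicts
the Lieb--Thirring inequality $\tr(-\Delta)\gamma\gtrsim\int\rho^{5/3}$, valid for
$0\le\gamma\le1$ \cite{LT}.

\emph{Step 2: a weak form of stability.} Given a state with $\tr\gamma=N$, choose
$w=-\tau\min(1,\rho)$ with $\tau>0$. Then $\int w\rho=-\tau M(\rho)$ and
$E^{\rm GP}(N,w)\ge-\|w\|_2^2/(2g)\ge-\tau^2N/(2g)$. So \eqref{eq:main} gives
$\cF(\Gamma)\ge\tau M(\rho)-C\tau^2N$. Optimizing over $\tau$ yields
$M(\rho)^2\lesssim N\cF(\Gamma)$. By \eqref{eq:D} and \eqref{eq:cD}, every state
satisfies
\begin{equation}\label{eq:weak}
\tr\gamma^2\lesssim\cF(\Gamma)+\sqrt{\cF(\Gamma)\tr\gamma}\,.
\end{equation}

\emph{Step 3: removing the factor $\tr\gamma$.} Let $\lambda_1\le\lambda_0$ be a
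small constant. Suppose that a state has $I:=\tr\gamma^2>0$ and
$\cF(\Gamma)\le\theta I$, where $0<\theta<\lambda_1$. We must bound $\theta$ from
below. For each $\lambda\in[\theta,\lambda_1]$ we use \eqref{eq:choice}, and write
$\eta=\eta_\lambda$ and $I'=\tr\gamma'^2$.

The errors in \eqref{eq:key} are at most $C\lambda(G+\Sigma)$, and
$\cD(\Gamma')\le\cF(\Gamma')+CI'$. Since $g>0$, all of them except $C\lambda I'$
can be absorbed if $\lambda_1$ is small. This gives
\begin{equation}\label{eq:abs}
\cF(\Gamma')+G+\lambda^2\|\eta_\lambda\|_2^2+\lambda\|\eta_\lambda\|_3^3
\lesssim\lambda(I+I').
\end{equation}
By \eqref{eq:key2}, $\tr\gamma'\lesssim\|\eta_\lambda\|_2^2+I+I'$. From
\eqref{eq:gam} and \eqref{eq:abs} we then get
\[
\|\gamma-\gamma'\|_2^2\lesssim G+\lambda^2\tr\gamma'\lesssim\lambda(I+I').
\]
Hence $I/2\le I'\le2I$ for small $\lambda_1$. Applying \eqref{eq:weak} to
$\Gamma'$ yields
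\[
I\lesssim\lambda I+\sqrt{\lambda I\,(\|\eta_\lambda\|_2^2+I)},
\]
and so $\|\eta_\lambda\|_2^2\gtrsim I/\lambda$, again for small $\lambda_1$. We
integrate this over $\lambda$. Using $|\eta_\lambda|=(|v|-\lambda)_+$, and
\eqref{eq:abs} at $\lambda=\theta$, we find
\[
I\log\frac{\lambda_1}\theta\lesssim\int_\theta^{\lambda_1}\|\eta_\lambda\|_2^2\dd\lambda
\le\tfrac13\|\eta_\theta\|_3^3\lesssim I .
\]
Thus $\theta$ is bounded below by a positive constant independent of $\Gamma$.
This is Assumption~\ref{as:S}.\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:scaling}

The energy asymptotics in (a) is a special case of Theorem~\ref{thm:1}. The other
claims in (a) and (b) are unaffected by adding a constant to $W$, so we assume as
in \eqref{eq:norm} that $e_1=\inf_{H^1}\EG_W$. For $\psi\in H^1$ let
$\psi^h=h\psi(h\,\cdot)$. With $\nu_h=h^{-3}\nu(\cdot/h)$, define
\[
p_h(\psi)=h^{-1}q_4(J\psi^h)-\tfrac g2\|\psi\|_4^4
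+\int W\big(\nu_h*|\psi|^2-|\psi|^2\big).
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:ph}
The quadratic and quartic parts of $p_h$ are given by real multilinear forms of
norm $O(h)$ on $H^1$ and $O(h^s)$ on $H^2$. If $s=2$ and $\psi_0\in H^2$ is real,
then the derivative satisfies $\|p_h'(\psi_0)\|_{H^{-1}}=o(h)$, and
\[
\lim_{h\to0}h^{-2}p_h(\psi_0)=\int\Big(W\dive\big(\mathsf A_1\nabla(\psi_0^2)\big)
+\psi_0^2\,\nabla\psi_0\cdot\mathsf A_2\nabla\psi_0\Big).
\]
\end{lemma}

\subsection{Reduction to projections}

Let $\Gamma$ be as in (a). Then $D(\Gamma)\lesssim\cF(\Gamma)\lesssim h$. Put
$\gamma_0=\frac12-(\frac14-\alpha\alpha^*)^{1/2}$. Since
$(\frac12-\gamma)^2\le\frac14-\alpha\alpha^*$ and the square root is operator
monotone, $\alpha\alpha^*\le\gamma_0\le\gamma$. The kernel
$\beta=(1-\gamma_0)^{-1/2}\alpha$ is symmetric and satisfies
$\beta\beta^*=\gamma_0$ and $c\beta=\alpha$. Moreover,
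$\|\beta\|_4^4\le\tr\gamma^2\lesssim h$.

The states $\Gamma$ and $\Gamma_\beta$ differ only by $R=\gamma-\gamma_0\ge0$, and
$\tr R\le\tr\delta\lesssim h$. Bounding the kernels of positive operators by their
densities gives
\[
|Q(\gamma)-Q(\gamma_0)|\lesssim\big\||V|*\rho\big\|_\infty\tr R
\lesssim\big(M(\rho)+M(\rho)^{1/2}\big)\tr R\lesssim h^{1/2}\tr R .
\]
As $H+w_h\ge E_b/4$ for small $h$, it follows that
\begin{equation}\label{eq:reduce}
\cF(\Gamma)+\tr w_h\gamma\ge\mathcal E_h(\beta):=\cF(\Gamma_\beta)+\tr w_h\beta\beta^* .
\end{equation}
Next, $\|\beta-\alpha\|_2\le\|\beta-\alpha\|_{4/3}\lesssim h^{3/4}$. With $v$ as in
Corollary~\ref{cor:apriori}, we also have
$\|V\circ\alpha\|_4\lesssim\|v\|_4+\|\alpha-Jv\|_2\lesssim h^{1/4}$. Therefore
\[
\langle\beta,K\beta\rangle\le D(\Gamma)+\tfrac12\langle\beta,V\circ\beta\rangle
-\tfrac12\langle\alpha,V\circ\alpha\rangle\lesssim h .
\]
By \eqref{eq:gap}, applied to $\beta$, we can write
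\begin{equation}\label{eq:dec}
\beta=J\psi^h+\xi,\qquad J^*\xi=0,\qquad\|\psi\|_{H^1}\lesssim1,\qquad
\|\xi\|_2^2\lesssim h .
\end{equation}
Here $\|\psi\|_2^2=1-h\tr R-h\|\xi\|_2^2=1+O(h^2)$.

\subsection{Expansion of the energy (Proof of (a))}

Let $\beta$ be any symmetric $H^1$ kernel of the form \eqref{eq:dec}, and put
$b=J\psi^h$. By Lemma~\ref{lem:norms}, $\nu\in L^{3/2}$ and Sobolev's inequality,
\[
\|b\|_6+\|V\circ b\|_6+\|n_b\|_\infty\lesssim\|\psi^h\|_6\lesssim h^{1/2}.
\]
So the remainder in \eqref{eq:Fpure} is $O(h^4)$, and
$q_6(\beta)=q_6(b)+O(h^{5/2}\|\xi\|_2)$. The terms of $q_4(b+\xi)$ with at least
two factors $\xi$ are $O(h\|\xi\|_2^2)$. For the pairing part this follows from
H\"older's inequality. For $Q$ it follows from \eqref{eq:rows} and Young's
inequality, with $V$ in $L^1$, $L^2$ or $L^\infty$ for two, three or four factors
$\xi$. Hence
\begin{equation}\label{eq:master}
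\mathcal E_h(\beta)=h\big(\EG_W(\psi)+p_h(\psi)\big)+\langle\xi,K\xi\rangle
+2\re\langle\xi,\Xi_1+\Xi_2\rangle+q_6(b)+O\big(h\|\xi\|_2^2+h^4\big),
\end{equation}
where
\begin{align*}
\Xi_1&=-\tfrac14\Big[V\circ(bb^*b)+(V\circ b)b^*b+b(V\circ b)^*b+bb^*(V\circ b)\Big]
-\big(V\circ(bb^*)\big)b+2(V*\rho_{bb^*})\,b,\\
\Xi_2&=\big(w_h(x)-w_h(X)\big)\,b(x,y).
\end{align*}
The subtraction of $w_h(X)$ is allowed because $J^*\xi=0$.

At fixed $r$, the kernel of $\Xi_1$ is an integral of products of three translates
of $\psi^h$ or its conjugate. The measure in this integral does not depend on $h$.
Its total mass is $\sigma(r)+2\alpha_0(r)\int V$, and its total variation is
square integrable in $r$. Furthermore,
\[
\|\Xi_2\|_2^2=h^3\iint|W(X+hr/2)-W(X)|^2|\psi(X)|^2\alpha_0(r)^2\dd X\dd r .
\]
It follows that $\|\Xi_1\|_2+\|\Xi_2\|_2\lesssim h^{3/2}$. Also
$|q_6(b)|\lesssim h^3$. If $\psi\to\psi_0\ge0$ in $H^1$ as $h\to0$, then
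continuity of translations and dominated convergence give
\begin{equation}\label{eq:limits}
\begin{gathered}
\Big\|\Xi_1+\Xi_2-\psi_0^h(X)^3\big(\sigma+2\alpha_0{\textstyle\int}V\big)(r)\Big\|_2=o(h^{3/2}),\\
q_6(b)=\tfrac18h^3\|\psi_0\|_6^6\int V(a_3^2-a_1a_5)+o(h^3).
\end{gathered}
\end{equation}

Let $\vartheta=\EG_W(\psi)-e_1\ge0$ and
$\psi_1=(1-\frac14\Delta)^{-1}(1-W-g|\psi|^2)\psi$. Then $\psi_1$ is bounded in
$H^2$, and $\|\psi-\psi_1\|_{H^1}^2\lesssim\vartheta$ by \eqref{eq:descent}.
Lemma~\ref{lem:ph} gives $|p_h(\psi)|\lesssim h^s+h\sqrt\vartheta$. For $\Gamma$ as
in (a), we conclude from \eqref{eq:reduce} and \eqref{eq:master} that
\[
\vartheta+c_0h^{-1}\|\xi\|_2^2\le\epsilon+C\big(h^s+h\sqrt\vartheta\big)
\]
for some $c_0>0$. This implies $\vartheta\le\epsilon+C(h\sqrt\epsilon+h^s)$ and
$\|\xi\|_2^2\lesssim h(\epsilon+h^s)$. Since
$\|\alpha-\beta\|_2^2\lesssim\|\beta\|_6^6\lesssim h^3$, part (a) follows.

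\subsection{The coefficient of $h^3$ (Proof of (b))}

The minimizer solves $H_0\psi_0=0$, where $H_0=-\frac14\Delta+W+g\psi_0^2$. Hence
$\psi_0$ is in $H^2$ and strictly positive, $H_0\ge0$, and the kernel of $H_0$ is
spanned by $\psi_0$. We have
\begin{equation}\label{eq:square}
\EG_W(\psi)-\EG_W(\psi_0)=\langle\psi,H_0\psi\rangle
+\tfrac g2\big\||\psi|^2-\psi_0^2\big\|_2^2 .
\end{equation}
For each $h$ take a state with $\tr\gamma=1/h$ whose energy is within $h^4$ of
$E^{\rm BHF}(h)$. The preceding argument applies with $\epsilon=O(h^2)$, so
$\vartheta\lesssim h^2$ and $\|\xi\|_2^2\lesssim h^3$. By \eqref{eq:square}, every
weak $H^1$ limit point of $\psi$ lies in the kernel of $H_0$ and has modulus
$\psi_0$. After multiplying $\alpha$ by phases, which does not change the energy,
we thus have $\psi\rightharpoonup\psi_0$. The convergence is strong in $L^2$
because $\|\psi\|_2\to1$. It is strong in $H^1$ because
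$\langle\psi-\psi_0,H_0(\psi-\psi_0)\rangle\le\vartheta$. Consequently
$\psi_1\to\psi_0$ in $H^2$.

By Lemma~\ref{lem:ph}, $p_h'$ is $o(h)$ in $H^{-1}$ on the segment from $\psi_1$ to
$\psi$, which has length $O(h)$ in $H^1$. Therefore
\[
p_h(\psi)=p_h(\psi_1)+o(h^2)=p_h(\psi_0)+o(h^2).
\]
Since $K\ge k$ and $J^*\xi=0$, completing the square gives
\begin{equation}\label{eq:xi}
\langle\xi,K\xi\rangle+2\re\big\langle\xi,\psi_0^h(X)^3\sigma(r)\big\rangle
\ge-h^3\|\psi_0\|_6^6\,\langle\sigma,k^{-1}\sigma\rangle .
\end{equation}
Inserting these facts, $\vartheta\ge0$ and \eqref{eq:limits} into
\eqref{eq:master} proves the lower bound.

For the upper bound take $\xi=-\psi_0^h(X)^3(k^{-1}\sigma)(r)$ and
$\psi=(1-h\|\xi\|_2^2)^{1/2}\psi_0=(1+O(h^4))\psi_0$. The kernel $\xi$ is symmetric
because $\sigma$ is even, and $\Gamma_\beta$ has particle number exactly $1/h$.
Since $\|\nabla_X\xi\|_2^2=O(h^5)$, equality holds in \eqref{eq:xi} up to
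$O(h^5)$. So \eqref{eq:master} gives $\mathcal E_h(\beta)=e_1h+e_3h^3+o(h^3)$.

\subsection{Optimality (Proof of (c))}

Let $s=2$. Fix a real $0\ne\varphi\in C_c^\infty$. For large $n$, let $\psi_0$ be
the normalized positive multiple of
\[
e^{-\sqrt{1+x^2}}+n^{-3/2}\varphi(x)\cos(nx_1),
\]
and put $W=\Delta\psi_0/(4\psi_0)-g\psi_0^2$. This $W$ is smooth and bounded, and
$H_0\psi_0=0$. By \eqref{eq:square}, $\psi_0$ is a GP minimizer. As $n\to\infty$,
\eqref{eq:e3} gives
\[
e_3=\tfrac12\int\Delta\psi_0\,\dive(\mathsf A_1\nabla\psi_0)+O(n^{1/2})
=c_0n+O(n^{1/2}),
\]
with $c_0>0$ because $\mathsf A_1$ is positive definite. Hence $e_3>0$ for large
$n$.

Now let $s<p<2$. With the compactly supported $U$ of Section~\ref{sec:stab}, put
\[
V=U+U_++V_1,\qquad V_1(x)=\theta(1+|x|)^{-3-p},
\]
where $\theta>0$ is so small that there is still a bound state. Then $V$ satisfies
Assumption~\ref{as:V}, and Lemma~\ref{lem:crit} applies with $\tau=0$. Take any $W$
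for which a GP minimizer $\psi_0$ exists, and use \eqref{eq:master} with
$\psi=\psi_0$ and $\xi=0$. Except for the direct term of $V_1$, all parts of
$p_h(\psi_0)$ come from measures with a finite second moment, and so are $O(h^2)$.
With $\rho_h=\nu_h*\psi_0^2$, the remaining part is
\[
\int V_1(z)\Big[\big\langle\rho_h,\rho_h(\cdot+hz)\big\rangle-\|\psi_0\|_4^4\Big]\dd z .
\]
The bracket is never positive. It is at most $-\frac12\|\psi_0\|_4^4$ once $h|z|$
exceeds a suitable constant, uniformly for small $h$. Hence
$E^{\rm BHF}(h)+E_b/(2h)-e_1h\le-c_0h^{1+p}$ for small $h$, with $c_0>0$.\qed

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:ph}}

Let $m$ be the measure of the almost local form $q_4(J\,\cdot)$. The quartic part
of $p_h(\psi)$ is $\re\int(F(hz)-F(0))\dd m(z)$, where $F$ is built from
$\psi,\overline\psi,\psi,\overline\psi$. For arguments bounded in $H^1$,
$\nabla F$ is bounded by Sobolev's inequality, which gives the norm $O(h)$. For
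arguments bounded in $H^2$, $F$ has two bounded continuous derivatives, and the
evenness of $m$ gives $O(h^s)$ as in Lemma~\ref{lem:quartic}(a). The quadratic part
has norm $O(h^j)$ on $H^j$ for $j=1,2$, because a product of two $H^j$ functions
lies in $W^{j,1}$ and $\nu$ is even.

Let now $s=2$, and test $p_h'(\psi_0)$ against $\varphi\in H^1$. In the quartic
part we shift $x$ so that $\varphi$ is not translated. The product of the three
translates of $\psi_0$ has two bounded $z$-derivatives with values in $L^2$. By
evenness, this part is $O(h^2)\|\varphi\|_2$. For the quadratic part we write
\[
\nu_h*W-W=h\dive Y_h,\qquad
Y_h(x)=\int\nu(z)\,z\int_0^1W(x+\tau hz)\dd\tau\dd z .
\]
The fields $Y_h$ are uniformly bounded, and tend to zero in $L^2_{\rm loc}$ because
$\int z\,\nu=0$. This part is therefore at most
$Ch\big\||Y_h|(|\psi_0|+|\nabla\psi_0|)\big\|_2\|\varphi\|_{H^1}=o(h)\|\varphi\|_{H^1}$.

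It remains to compute the limit. In $L^1$ we have
$h^{-2}(\nu_h*\psi_0^2-\psi_0^2)\to\dive(\mathsf A_1\nabla(\psi_0^2))$, since
$\mathsf A_1=\frac12\int z\otimes z\,\nu$. For the quartic part let
$\mathsf T=\int\psi_0^2\,\nabla\psi_0\otimes\nabla\psi_0$ and
$[z]=z\cdot\mathsf Tz$. At $z=0$, the matrix $\nabla_{z_i}\nabla_{z_j}F$ equals
$\mathsf T$ for $i\ne j$ and $-3\mathsf T$ for $i=j$. By dominated convergence,
\begin{equation}\label{eq:second}
h^{-2}\int\big(F(hz)-F(0)\big)\dd m\to-\tfrac12\int\sum_{i<j}[z_i-z_j]\dd m .
\end{equation}

In the pairing and exchange terms, the $z_j$ are the midpoints of the sides of a
quadrilateral $x_1x_2x_3x_4$, and each side carries a factor $\alpha_0$. Then
$\sum_{i<j}[z_i-z_j]=[x_3-x_1]+[x_4-x_2]$. The pairing term has the additional
weight $-\frac12V(x_1-x_2)$, and contributes
\[
\tfrac12\int[x]\;a_2\,\big((Va_1)*a_1\big)\dd x
\]
to \eqref{eq:second}. The exchange term has the weight $-\frac12V(x_3-x_1)$. At
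fixed $x=x_3-x_1$, the integral of $[x_4-x_2]$ against the four factors $\alpha_0$
is $2a_2\,(([\,\cdot\,]a_1)*a_1)-\frac12[x]a_2^2$. This term therefore contributes
\[
\int[x]\Big(\tfrac18Va_2^2+\tfrac12a_1\,\big((Va_2)*a_1\big)\Big)\dd x .
\]
In the direct term, $z_1=z_2$, $z_3=z_4$ and $z_1-z_3=x+(r-r')/2$, with weight
$V(x)\alpha_0(r)^2\alpha_0(r')^2$. It contributes
$-\int[x]\big(2V+a_1^2\int V\big)\dd x$. The three contributions add up to
$\int\psi_0^2\,\nabla\psi_0\cdot\mathsf A_2\nabla\psi_0$.\qed

\begin{thebibliography}{99}

\bibitem{BLS} V.~Bach, E.~H. Lieb, and J.~P. Solovej, \emph{Generalized
Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. \textbf{76} (1994),
3--89.

\bibitem{BHS} G.~Br\"aunlich, C.~Hainzl, and R.~Seiringer,
\emph{Bogolubov--Hartree--Fock theory for strongly interacting fermions in the low
density limit}, Math. Phys. Anal. Geom. \textbf{19} (2016), Art.~13;
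arXiv:1511.08047.

\bibitem{CC} A.~Calignano and M.~Correggi, \emph{Derivation of the
Gross--Pitaevskii theory for interacting fermions in a trap}, arXiv:2208.04584.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral asymptotics in the
semi-classical limit}, London Math. Soc. Lecture Note Ser. 268, Cambridge
University Press, 1999.

\bibitem{FLS} R.~L. Frank, M.~Lemm, and B.~Simon, \emph{Condensation of fermion
pairs in a domain}, Calc. Var. Partial Differential Equations \textbf{56} (2017),
Art.~54; arXiv:1608.01088.

\bibitem{HSch} C.~Hainzl and B.~Schlein, \emph{Dynamics of Bose--Einstein
condensates of fermion pairs in the low density limit of BCS theory}, J. Funct.
Anal. \textbf{265} (2013), 399--423.

\bibitem{HS} C.~Hainzl and R.~Seiringer, \emph{Low density limit of BCS theory and
Bose--Einstein condensation of fermion pairs}, Lett. Math. Phys. \textbf{100}
(2012), 119--138.

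\bibitem{Leggett} A.~J. Leggett, \emph{Diatomic molecules and Cooper pairs}, in:
Modern trends in the theory of condensed matter, Lecture Notes in Phys. 115,
Springer, 1980, pp.~13--27.

\bibitem{LT} E.~H. Lieb and W.~E. Thirring, \emph{Bound for the kinetic energy of
fermions which proves the stability of matter}, Phys. Rev. Lett. \textbf{35}
(1975), 687--689.

\bibitem{NSR} P.~Nozi\`eres and S.~Schmitt-Rink, \emph{Bose condensation in an
attractive fermion gas: from weak to strong coupling superconductivity}, J. Low
Temp. Phys. \textbf{59} (1985), 195--211.

\bibitem{PS} P.~Pieri and G.~C. Strinati, \emph{Derivation of the
Gross--Pitaevskii equation for condensed bosons from the Bogoliubov--de Gennes
equations for superfluid fermions}, Phys. Rev. Lett. \textbf{91} (2003), 030401;
arXiv:cond-mat/0301023.

\end{thebibliography}

\end{document}
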